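\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\qed}{{\sc Q.e.d.}\medskip}
\newcommand{\rmks}{\noindent{\sc Remarks:}}
\newcommand{\rmk}{\noindent{\sc Remark: }}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{Class functions, $U$-property\\ and orbit maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

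\section{Introduction}

\subsection{Translation length and $U$-property}

Fix a finitely generated group $\Gamma$ and a word length $\Vert\ \Vert$ on it. We write $a\lesssim b$ when $a\leqslant Cb+C$ for a constant $C$ independent of the variables. The {\em translation length} $\ell(\gamma)$ is the least word length of a conjugate of $\gamma$. It bounds the {\em stable length} $[\gamma]_\infty=\lim\Vert\gamma^m\Vert/m$ from above. An isometric action of $\Gamma$ on a metric space $X$ is {\em well displacing} when
$$
\ell(\gamma)\lesssim\inf_{x\in X}d(x,\gamma x),
$$
and $\Gamma$ has {\em $U$-property} when some finite subset $\Delta$ of $\Gamma$ satisfies
$$
\Vert\gamma\Vert\lesssim\max_{g\in\Delta}\ell(g\gamma).
$$
Delzant, Guichard, Labourie and Mozes \cite{DGLM} introduced this property because it forces the orbit maps of all well displacing actions to be quasi isometric embeddings. We call this consequence {\em $O$-property}.

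Their main theorem gives $U$-property under two hypotheses: $\Gamma$ is Zariski dense in a {\em reductive} group, and it is {\em quasi isometrically embedded} in the product of the points of that group over finitely many local fields. They also treat hyperbolic groups. They ask whether every linear group has $U$-property, and whether this property depends only on the commensurability class.

Kassel and Potrie \cite{KP1} later introduced variants involving the stable length, and Tsouvalas \cite{Ts} proved the strong variant for virtually torsion free groups with non trivial Floyd boundary. For linear groups the tool has been the proximality theorem of Abels, Margulis and Soifer \cite{AMS}. Its consequences for lengths, due to Benoist \cite{Be} and extended in \cite{KP2}, assume a reductive Zariski closure.

In this note we replace reductivity by a sharp condition and answer both questions. A {\em class function} on a connected linear algebraic group $\bG$ is a rational function invariant under conjugation. Working over an algebraic closure of the ground field, we put
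$$
\bN(\bG)=\{n\in\bG\ :\ \varphi(xn)=\varphi(x)\hbox{ identically in $x$, for every class function }\varphi\}.
$$
If $\bG$ is not connected, $\bN(\bG)$ means $\bN(\bG^0)$.
\begin{itemize}
\item {\em The main theorem of \cite{DGLM} holds as soon as $\bN(\bG)$ is finite}, in any characteristic (Theorem \ref{thm:main}). This includes all reductive groups, and many groups with non trivial unipotent radical. The proof uses heights in place of proximality.

\item {\em This condition is sharp.} If $\bG$ is connected and defined over $\Q$, and $\bN(\bG)$ is infinite, then $U$-property fails for every finitely generated Zariski dense subgroup of $\bG(\Q)$ which meets the unipotent radical in a Zariski dense subgroup (Theorem \ref{thm:converse}). For instance ${\rm Sym}^k(\Z^n)\rtimes\SL(n,\Z)$ has $U$-property exactly when $n$ divides $k$. We also find that $U$-property is not a commensurability invariant (Proposition \ref{prop:comm}).

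\item {\em The quasi isometric embedding cannot be dispensed with, even when the Zariski closure is simple.} For every $n\geqslant 8$, some finitely generated Zariski dense subgroup of $\SL(n,\Z)$ does not have $U$-property. It can be chosen acylindrically hyperbolic (Theorem \ref{thm:thin}).

\item {\em The conclusion about orbit maps holds far beyond $U$-property.} Every finitely generated acylindrically hyperbolic group has $O$-property (Theorem \ref{thm:acyl}). So does every lattice in every connected Lie group, hence every arithmetic group and every polycyclic group (Theorem \ref{thm:lattices}).
\end{itemize}

The question of \cite{DGLM} therefore has a negative answer. The following weaker form of it is not settled here: does every finitely generated linear group have $O$-property?

\tableofcontents

\section{Generalities on the two properties}

\subsection{Subgroups and quotients}

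A {\em length} on $\Gamma$ is a function $L\geqslant0$ with $L(\gamma^{-1})=L(\gamma)$ and $L(\gamma\eta)\leqslant L(\gamma)+L(\eta)$. Every length satisfies $L(\gamma)\lesssim\Vert\gamma\Vert$. We call $L$ {\em well displacing} if $\ell(\gamma)\lesssim L(\gamma)$.

A well displacing action gives such a length, namely $d(x,\gamma x)$. Conversely, given such a length, the action of $\Gamma$ on itself is well displacing for the metric equal to $1+L(\gamma^{-1}\eta)$ when $\gamma\neq\eta$. So $O$-property means that $\Vert\gamma\Vert\lesssim L(\gamma)$ for every well displacing length. It follows from $U$-property, since $\ell(g\gamma)\lesssim L(\gamma)$ for fixed $g$.

The first lemma is essentially in \cite{DGLM}.

\begin{lemma}\label{lem:index}
Let $\Gamma_0$ have finite index in $\Gamma$. Then $\ell_{\Gamma_0}\lesssim\ell_\Gamma$ on $\Gamma_0$. Each of the properties $U$ and $O$ passes from $\Gamma_0$ to $\Gamma$.
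\end{lemma}

\proof Write $\Gamma=T\Gamma_0$ with $T$ finite. The two word lengths are comparable on $\Gamma_0$, and conjugating by an element of $T$ changes word length by a bounded amount. This gives the inequality. For the second assertion, write $\gamma=t\gamma_0$ and apply the property of $\Gamma_0$ to $\gamma_0=t^{-1}\gamma$. \qed

\begin{lemma}\label{lem:quotient}
Let $K$ be a normal subgroup of $\Gamma$ such that $\Gamma/K$ has $O$-property, and let $L$ be a well displacing length on $\Gamma$.
\begin{enumerate}
\item We have $\Vert\gamma K\Vert_{\Gamma/K}\lesssim L(\gamma)$.
\item If $\Vert\gamma\Vert\lesssim L(\gamma)$ holds on $K$, it holds on $\Gamma$.
\end{enumerate}
In particular $\Gamma$ has $O$-property if the centralizer of $K$ has finite index. Moreover $O$-property is preserved by direct products.
\end{lemma}

\proof Translation length does not increase in a quotient. Hence the infimum of $L$ over cosets is a well displacing length on $\Gamma/K$, which proves (1). We can then write $\gamma=\gamma'k$ with $k\in K$ and $\Vert\gamma'\Vert\lesssim L(\gamma)$. Since $L(k)\lesssim L(\gamma)$, (2) follows. If the centralizer of $K$ has finite index, then $\Vert k\Vert\lesssim\ell(k)$ on $K$. For a direct product, apply (1) to both projections. \qed

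\subsection{Exponentially distorted directions}

Let $K\simeq\Z^d$ be a normal subgroup of $\Gamma$, written additively, and let $\Lambda\subset\GL(K)$ be the image of the conjugation action. Give $V=K\otimes\R$ the standard Euclidean norm $|\ |$. Let $V_e$ be the span of the vectors $x$ such that $\lambda^jx\to0$ for some $\lambda\in\Lambda$. The following estimate is classical; compare \cite{LMR}.

\begin{lemma}\label{lem:horner}
For $v\in K$ at bounded distance from $V_e$, we have $\Vert v\Vert\lesssim\log(1+|v|)$. The space $V_e$ contains every irreducible subspace of $V$ on which $\Lambda$ is unbounded.
\end{lemma}

\proof Suppose $\lambda^jx\to0$. For $t\in\R$, let $v_j$ be a point of $K$ closest to $t\lambda^jx$. The vectors $v_j-\lambda^{-1}v_{j+1}$ are bounded independently of $t$ and $j$, so $\Vert v_j\Vert\leqslant\Vert v_{j+1}\Vert+C$. Also $v_j=0$ for some $j\lesssim\log(1+|t|)$. Thus $\Vert v_0\Vert\lesssim\log(1+|t|)$. Taking a basis of $V_e$ made of such vectors $x$ gives the estimate.

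The space $V_e$ is invariant, so an irreducible subspace $W$ not contained in it meets it trivially. Then all eigenvalues of all elements of $\Lambda$ on $W$ have modulus $1$, and traces are bounded. The trace form is non degenerate on the simple algebra spanned by $\Lambda|_W$. Hence $\Lambda|_W$ is bounded. \qed

\section{Linear groups which have $U$-property}

\subsection{Beyond reductive groups}

Given an absolute value on a field and a matrix $g$, let $|g|$ be the maximum of $1$ and of the absolute values of the entries of $g$. A homomorphism $\rho$ from $\Gamma$ to a finite product $\prod_v\SL(n,F_v)$, where the $F_v$ are local fields, is a {\em quasi isometric embedding} if $\Vert\gamma\Vert\lesssim\sum_v\log|\rho(\gamma)|_v$. For homomorphisms to reductive subgroups of $\SL(n)$, this is the notion used in \cite{DGLM}.

\begin{theorem}\label{thm:main}
Let $\bG\subset\SL(n)$ be an algebraic group over an arbitrary field $F$, with $\bN(\bG)$ finite. Let $\Gamma$ be finitely generated and let $\rho:\Gamma\to\bG(F)$ have Zariski dense image. Then there is a finite subset $\Delta$ of $\Gamma$ such that, for each absolute value on $F$,
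\begin{equation}\label{eq:main}
\log|\rho(\gamma)|\lesssim\max_{g\in\Delta}\ell(g\gamma).
\end{equation}
In particular, if $\Gamma\to\prod_v\bG(F_v)$ is a quasi isometric embedding for finitely many embeddings of $F$ in local fields $F_v$, then $\Gamma$ has $U$-property.
\end{theorem}

The idea is to recover $\rho(\gamma)$ from the values of class functions at the elements $\rho(g\gamma)$, and to compute these values on short conjugates. Class functions have poles, so we control their arithmetic size rather than their absolute value.

\subsubsection{Translates of class functions}

In this paragraph $\bG$ is connected, over an algebraically closed field $k$. The class functions form a subfield of $k(\bG)$, which is therefore finitely generated over $k$. Let $\Phi=(\varphi_1,\ldots,\varphi_r)$ be a system of generators and $\Omega$ their common domain of definition. This dense open set is invariant under conjugation, and under right multiplication by $\bN=\bN(\bG)$.

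\begin{lemma}\label{lem:N}
\begin{enumerate}
\item The group $\bN$ is closed, normal and unipotent. Hence it is finite when $\bG$ is reductive. In characteristic zero it is a connected subgroup of the unipotent radical.
\item Every Zariski dense subset $\Sigma$ of $\bG$ contains a finite set $\Sigma_0$ such that the fibres of the morphism
$$
\Psi(x)=(\Phi(gx))_{g\in\Sigma_0},\qquad x\in\Omega_0=\bigcap_{g\in\Sigma_0}g^{-1}\Omega,
$$
are cosets of $\bN$.
\end{enumerate}
\end{lemma}

\proof For $g\in\Sigma$, consider the open subset
$$
W_g=\{(x,y)\ :\ gx\in\Omega,\ gy\in\Omega,\ \Phi(gx)\neq\Phi(gy)\}
$$
of $\bG\times\bG$. By density, $(x,y)$ lies in no $W_g$ if and only if $\Phi(gx)=\Phi(gy)$ as rational functions of $g$, that is, if and only if $x^{-1}y\in\bN$. So $\bN$ is closed. By noetherianity the union of the $W_g$ is the union of finitely many of them, which gives (2).

It is clear from the definition that $\bN$ is a normal subgroup. If $n\in\bN$ and $\tau$ is an irreducible representation of $\bG$, then ${\rm tr}\,\tau(xn)={\rm tr}\,\tau(x)$ for all $x$. By Burnside's theorem $\tau(n)=1$. Applying this to the composition factors of a faithful representation shows that $n$ is unipotent. \qed

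\subsubsection{Sizes}

We use a version of the notion of size from transcendence theory.

\begin{lemma}\label{lem:size}
On a finitely generated field $E$ there is a function $h:E\to[1,\infty)$ with the following properties.
\begin{enumerate}
\item For fixed polynomials $P,Q$ over $E$ in variables $x=(x_i)$, we have $h(P(x)/Q(x))\lesssim\max_ih(x_i)$ whenever $Q(x)\neq0$.
\item For a fixed homomorphism $\rho:\Gamma\to\SL(n,E)$, each entry $x$ of $\rho(\gamma)$ satisfies $h(x)\lesssim\Vert\gamma\Vert$.
\item For a fixed absolute value on $E$ and a fixed finitely generated subring $A$, we have $\log(1+|x|)\lesssim h(x)$ on $A$.
\end{enumerate}
\end{lemma}

\proof The field $E$ has a finite basis $(e_j)$ over the fraction field of a polynomial ring $A_0=\Z[t_1,\ldots,t_m]$ or $\mathbb F_p[t_1,\ldots,t_m]$. Say that an element of $A_0$ has size at most $R$ if its degree is at most $R$ and, in characteristic zero, the sum of the moduli of its coefficients is at most $e^R$. Let $h(x)$ be the least $R\geqslant1$ such that $x=(\sum P_je_j)/Q$ with $P_j,Q\in A_0$ of size at most $R$.

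We have $h(x\pm y),h(xy)\lesssim h(x)+h(y)$, and Cramer's rule gives $h(1/x)\lesssim h(x)$. This proves (1). For (2), use the basis $(e_j)$ to view the generators of $\rho(\Gamma)$ as matrices over $A_0$ divided by a common denominator. The entries of a product of $R$ matrices over $A_0$, taken in a fixed finite set, have size $O(R)$.

For (3), choose $Q_0\neq0$ such that the coordinates of all elements of $A$ lie in $A_0[1/Q_0]$. Let $x\in A$ and $R=h(x)$, and write a non zero coordinate $P_j/Q$ of $x$ in lowest terms as $P'/Q'$. By Gelfond's lemma \cite[Lemma 1.6.11]{BG}, a divisor of a non zero polynomial of size at most $R$ has size $O(R)$. Hence $|P'|\leqslant e^{O(R)}$. Up to a unit, $Q'$ is a product of $O(R)$ irreducible elements, each dividing $Q_0$. Hence $|Q'|\geqslant e^{-O(R)}$. \qed

\subsubsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:index} we may assume that $\bG$ is connected. We work over an algebraic closure $k$ of $F$, to which all absolute values extend. Lemma \ref{lem:N}, applied to $\Sigma=\rho(\Gamma)$, provides a finite set $\Sigma_0=\rho(\Delta_0)$ and a morphism $\Psi$ on $\Omega_0$.

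Since $\bN$ is finite, $k[\bG]$ is integral over $k[\bG]^{\bN}=k[f_1,\ldots,f_m]$. The map $\Psi$ induces an injective morphism on an open subset of $\bG/\bN$. So $k(\bG/\bN)$ is purely inseparable over the field generated by the components of $\Psi$. Replacing the $f_j$ by powers, which preserves integrality, we obtain polynomials $P_j,Q$ with
\begin{equation}\label{eq:f}
f_j=P_j(\Psi)/Q(\Psi)\quad\hbox{on the non empty open set}\quad\Omega_1=\{x\in\Omega_0:Q(\Psi(x))\neq0\}.
\end{equation}
Cover $\Omega$ by finitely many open sets on each of which the $\varphi_i$ are quotients of polynomials in the matrix entries, with non vanishing denominators. Let $A\subset k$ be a finitely generated ring containing the entries of $\rho(\Gamma)$ and the coefficients of these polynomials, of the $f_j$, of the $P_j$ and of $Q$. Apply Lemma \ref{lem:size} to its fraction field.

Suppose first that $\rho(\gamma)\in\Omega_1$, and put $R=\max_{g\in\Delta_0}\ell(g\gamma)$. For $g\in\Delta_0$, let $\eta$ be a conjugate of $g\gamma$ with $\Vert\eta\Vert\leqslant R$. Then $\rho(\eta)\in\Omega$, and properties (1) and (2) give
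$$
h\big(\varphi_i(\rho(g\gamma))\big)=h\big(\varphi_i(\rho(\eta))\big)\lesssim R.
$$
By (\ref{eq:f}) and property (1), $h(f_j(\rho(\gamma)))\lesssim R$. But $f_j(\rho(\gamma))$ belongs to $A$, so property (3) gives $\log(1+|f_j(\rho(\gamma))|)\lesssim R$. Each matrix entry satisfies a fixed monic equation whose coefficients are polynomials in the $f_j$. Therefore $\log|\rho(\gamma)|\lesssim R$.

Finally, the open sets $\rho(\delta)^{-1}\Omega_1$, for $\delta\in\Gamma$, cover $\bG$ by density. Choose a finite set $\Delta_1$ of elements $\delta$ giving a subcover. For any $\gamma$, the previous case applies to $\delta\gamma$ for some $\delta\in\Delta_1$. This proves (\ref{eq:main}) with $\Delta=\Delta_0\Delta_1$. \qed

\section{Linear groups which do not have $U$-property}

\subsection{The hypothesis on the Zariski closure}

In this subsection $\bG$ is a connected linear algebraic group over $\Q$, with unipotent radical $\bU$. By Lemma \ref{lem:N}, $\bN(\bG)$ is either trivial or infinite.

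\begin{theorem}\label{thm:converse}
Let $\Gamma\subset\bG(\Q)$ be finitely generated and Zariski dense, with $\Gamma\cap\bU$ Zariski dense in $\bU$. Suppose that $\bN(\bG)\neq1$. Then, for every finite $\Delta\subset\Gamma$, the function $\gamma\mapsto\max_{g\in\Delta}\ell(g\gamma)$ is constant on an infinite set. In particular $\Gamma$ does not have $U$-property.
\end{theorem}

The hypothesis on $\Gamma\cap\bU$ holds for all $S$-arithmetic subgroups of $\bG(\Q)$. Some hypothesis of this kind is needed, since a free group has $U$-property whatever its Zariski closure. Together with Theorem \ref{thm:main}, we get

\begin{corollary}
Let $\Gamma\subset\bG(\Q)$ be finitely generated and Zariski dense, with $\Gamma\cap\bU$ Zariski dense in $\bU$. Suppose that $\Gamma$ is quasi isometrically embedded in $\prod_{v\in S}\bG(\Q_v)$ for a finite set $S$ of places. Then $\Gamma$ has $U$-property if and only if $\bN(\bG)=1$.
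\end{corollary}

\subsubsection{Conjugating by the unipotent radical}

The next lemma also gives a practical way to decide whether $\bN(\bG)$ is trivial.

\begin{lemma}\label{lem:criterion}
We have $\bN(\bG)\neq1$ if and only if $\bG$ has a non trivial normal $\Q$-subgroup $\bZ$, contained in the centre of $\bU$, such that for all $g$ in a dense open set
\begin{equation}\label{eq:Z}
g\bZ\subset\{ugu^{-1}:u\in\bU\}.
\end{equation}
\end{lemma}

\proof Such a subgroup is clearly contained in $\bN(\bG)$. Conversely, suppose $\bN(\bG)\neq1$ and let $\bZ$ be its intersection with the centre of $\bU$. This is a vector group, non trivial because $\bU$ is nilpotent, and defined over $\Q$ because it is Galois invariant. The reductive group $\bG/\bU$ acts linearly on it.

By Rosenlicht's theorem \cite{Ro}, there is a dense open subset of $\bG$ on which finitely many class functions are regular and separate conjugacy classes. Take $g$ in this set. Then a dense open subset of $g\bZ$ consists of conjugates of $g$. After shrinking the open set, we may also assume two things about the image $\bar g$ of $g$ in $\bG/\bU$. Its connected centralizer is a maximal torus $\mathbf T$ containing $\bar g$, and no non trivial weight of $\mathbf T$ in $\bZ$ takes the value $1$ at $\bar g$.

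Let $\mathbf H$ be the identity component of the group $\{x\in\bG:xgx^{-1}\in g\bZ\}$. It acts on $g\bZ$ by conjugation, through affine maps, and the orbit of $g$ is dense. Put
$$
\bU_g=\{u\in\bU:ugu^{-1}\in g\bZ\},\qquad\kappa_g(u)=g^{-1}ugu^{-1}.
$$
The group $\bU_g$ is connected, and $\mathbf H/\bU_g$ embeds in $\mathbf T$. So $\mathbf H=\mathbf T'\bU_g$ for a torus $\mathbf T'$ mapping into $\mathbf T$. As $\bZ$ is central in $\bU$, the map $\kappa_g:\bU_g\to\bZ$ is a homomorphism, and $u\in\bU_g$ acts on $g\bZ$ as the translation by $\kappa_g(u)$.

Let $\bZ'$ be the image of $\kappa_g$. It contains $\kappa_g(\bZ)=(\bar g^{-1}-1)\bZ$, which is the sum of the non trivial weight spaces of $\mathbf T$. Hence $\mathbf T'$ acts on the affine space $g\bZ/\bZ'$ by translations. Being a torus, it acts trivially. Thus $\mathbf H$ preserves $g\bZ'$, and the density of the orbit forces $\bZ'=\bZ$. This is (\ref{eq:Z}). \qed

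\subsubsection{Proof of Theorem \ref{thm:converse}}

By density there is $\delta\in\Gamma$ such that every $g\in\Delta\delta$ satisfies (\ref{eq:Z}). Fix $z\neq1$ in $\bZ(\Q)$. For $g\in\Delta\delta$, the map $\kappa_g$ is a surjective morphism of unipotent $\Q$-groups, so it is onto on rational points. Choose $u_g\in\bU_g(\Q)$ with $\kappa_g(u_g)=z$.

A Zariski dense subgroup of $\bU(\Q)$ contains an arithmetic subgroup, and hence a power of every element of $\bU(\Q)$; see \cite[Chapter II]{Ra}. Take $m\geqslant1$ such that all the $u_g^m$ lie in $\Gamma$. Then
$$
gz^{mj}=u_g^{mj}\,g\,u_g^{-mj}\qquad(g\in\Delta\delta,\ j\in\Z).
$$
So the elements $\gamma_j=\delta z^{mj}$ belong to $\Gamma$. They are distinct, and for each $g\in\Delta$ the conjugacy class of $g\gamma_j$ in $\Gamma$ does not depend on $j$. \qed

\subsection{Examples and commensurability}

Lemma \ref{lem:criterion} applies to the centre of the Heisenberg group, and to the translations in the affine group of the line. So the integral Heisenberg group and the Baumslag--Solitar group $BS(1,2)$ do not have $U$-property. These two cases can be checked by hand, and we claim no novelty for them. In the next family both behaviours occur.

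\begin{proposition}
For $n\geqslant2$ and $k\geqslant1$, the group ${\rm Sym}^k(\Z^n)\rtimes\SL(n,\Z)$ has $U$-property if and only if $n$ divides $k$.
\end{proposition}

\proof The Zariski closure is $\bG=\bU\rtimes\SL(n)$, where $\bU$ is the irreducible representation ${\rm Sym}^k$. The only candidate for $\bZ$ is $\bU$. Condition (\ref{eq:Z}) then says that the linear part of $g$ has no non zero fixed vector. This holds generically if and only if zero is not a weight, that is, if and only if $n$ does not divide $k$. In that case Theorem \ref{thm:converse} applies.

If $n$ divides $k$, then $\bN(\bG)=1$. By Lemma \ref{lem:horner},
$$
\Vert(v,g)\Vert\lesssim\log(1+|v|)+\Vert g\Vert_{\SL(n,\Z)}.
$$
Inequality (\ref{eq:main}) controls the first term. The second is controlled by the $U$-property of the quotient $\SL(n,\Z)$, proved in \cite{DGLM}. \qed

\rmk The same estimate gives $[(v,g)]_\infty\lesssim\Vert g\Vert$, uniformly in $v$. So in these examples $\ell$ cannot be replaced by the stable length, and $U$-property cannot be detected by eigenvalues.

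\begin{proposition}\label{prop:comm}
There is a finitely generated linear group with $U$-property which has a subgroup of index two without it.
\end{proposition}

\proof Let $H=\Z^2\times\Z$, with the law $(v,c)(v',c')=(v+v',c+c'+\det(v,v'))$. It is a lattice in the Heisenberg group, so it does not have $U$-property. As is well known, $\Vert(v,c)\Vert$ is comparable to $|v|+|c|^{1/2}$.

Let $\Gamma=H\rtimes\langle\sigma\rangle$, where the involution $\sigma$ maps $(v,c)$ to $(-v,c)$. For $\gamma=(v,c)$ we have $|v|\lesssim\ell(\gamma)$. The element $(\gamma\sigma)^2=(0,2c)$ is central in $\Gamma$, so $\Vert(0,2c)\Vert\leqslant2\ell(\gamma\sigma)$. Hence $\Vert\gamma\Vert\lesssim\ell(\gamma)+\ell(\gamma\sigma)$, and $\Gamma$ has $U$-property with $\Delta=\{1,\sigma\}$. \qed

\subsection{The hypothesis on distortion}

\begin{theorem}\label{thm:thin}
\begin{enumerate}
\item For every $n\geqslant8$, the group $\SL(n,\Z)$ has a finitely generated, acylindrically hyperbolic subgroup which is Zariski dense in $\SL(n)$ and does not have $U$-property.
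\item For some $n$, it has a finitely presented subgroup with reductive Zariski closure which does not have $U$-property.
\end{enumerate}
\end{theorem}

\subsubsection{Fibre products over $\Z^2$}

Let $H$ be a hyperbolic group with an epimorphism $\phi:H\to\Z^2$, and let
$$
P=\{(u,v)\in H\times H:\phi(u)=\phi(v)\}.
$$
This group is generated by the diagonal and the elements $(u,1)$, where $u$ runs over a finite set which normally generates $\ker\phi$. It is well known that length in such fibre products measures area \cite{OS}. What we add is a sequence of inner automorphisms which keep the generators short, while they shorten certain very long elements.

\begin{lemma}\label{lem:fibre}
Let $A$ be a group generated by $H\times H$ and finitely generated subgroups $C_1,C_2$, where $C_1$ commutes with $H\times1$ and $C_2$ commutes with $1\times H$. Suppose there is a retraction $r:A\to H\times H$ which kills $C_1$ and $C_2$. Then $\Gamma=r^{-1}(P)$ is finitely generated, and contains elements $\gamma_k$ such that
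$$
k^2\lesssim\Vert\gamma_k\Vert\qquad\hbox{and}\qquad\ell(g\gamma_k)\lesssim k\,(1+\Vert g\Vert)\quad(g\in\Gamma,\ k\geqslant1).
$$
In particular $\Gamma$ does not have $U$-property.
\end{lemma}

\proof The kernel of $r$ is generated by the conjugates of $C_1$ and $C_2$ under $H\times H$. Since $H\times H=P\,(H\times1)=P\,(1\times H)$, these are conjugates under $P$. So $\Gamma$ is generated by $P$, $C_1$ and $C_2$.

Choose $x,y\in H$ mapping to the standard basis of $\Z^2$, and put
$$
s=x^ky^kx^{-k}y^{-k},\qquad\sigma=(s,1),\qquad\gamma_k=\sigma\,(x,x)^k\sigma^{-1}=(sx^ks^{-1},x^k).
$$
For fixed $t\in H$, the element $(tst^{-1},s)$ is a word of length $4k$ in the elements $(txt^{-1},x)$ and $(tyt^{-1},y)$ of $P$. So its length in $\Gamma$ is $O(k)$. This applies in particular to $(s,s)$. Now
$$
\sigma^{-1}g\sigma=\left\{\begin{array}{ll}
(s,s)^{-1}(tst^{-1},s)\,g&\hbox{if }g=(t,t')\in P,\\
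g&\hbox{if }g\in C_1,\\
(s,s)^{-1}g\,(s,s)&\hbox{if }g\in C_2.
\end{array}\right.
$$
Thus $\Vert\sigma^{-1}g\sigma\Vert=O(k)$ for each generator, and $\Vert\sigma^{-1}g\sigma\Vert\lesssim k\Vert g\Vert$ for all $g$. As $\sigma\in\Gamma$ and $\sigma^{-1}g\gamma_k\sigma=(\sigma^{-1}g\sigma)(x,x)^k$, the upper bound follows.

For the lower bound, generate $H$ by $x$, $y$ and finitely many elements of $\ker\phi$. A word $w$ with $\phi(w)=0$ traces a loop in the square grid. Let $a(w)$ be the sum, over the unit squares, of the moduli of the winding numbers of this loop. The function $a$ is subadditive, and invariant under free reduction, inversion and conjugation. If $w$ is trivial in $H$, the linear isoperimetric inequality of $H$ bounds $a(w)$ by a constant times the length of $w$.

Let $m=\Vert\gamma_k\Vert$. Applying $r$, we write $\gamma_k$ as a product of at most $m$ generators $(u_i,v_i)$ of $P$, each represented by a fixed pair of words. Let $u$ and $v$ be the products of the $u_i$ and of the $v_i$. The word $uv^{-1}$ is freely equal to a product of conjugates of the $u_iv_i^{-1}$, so $a(uv^{-1})\lesssim m$. The words $sx^ks^{-1}u^{-1}$ and $vx^{-k}$ are trivial in $H$ and have length $O(m+k)$. Hence
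$$
a(sx^ks^{-1}x^{-k})\lesssim m+k.
$$
This last loop has winding number $1$ on $[0,k]^2$ and $-1$ on $[k,2k]\times[0,k]$. So the left side equals $2k^2$, and $k^2\lesssim m$. \qed

\subsubsection{Proof of Theorem \ref{thm:thin}}

Let $T_1$ and $T_2$ be copies of $\Z/2*\Z/2*\Z/2$, and let
$$
W=\langle\,T_1\times T_2,\ a_1,\ a_2\ \mid\ a_i^2=1,\ [a_i,T_i]=1\ \ (i=1,2)\,\rangle.
$$
This is an irreducible right angled Coxeter group of rank $8$. Killing $a_1$ and $a_2$ defines a retraction $r$ onto $T_1\times T_2$. The words of even length in $T_i$ form a free group $H$ of rank two, and we let $\phi$ be its abelianization. Fix a standard generator $t_i$ of $T_i$. The subgroup $A=r^{-1}(H\times H)$ has index four in $W$. It is generated by $H\times H$ and
$$
C_1=\langle a_1,\,t_2a_1t_2\rangle,\qquad C_2=\langle a_2,\,t_1a_2t_1\rangle.
$$
Lemma \ref{lem:fibre} gives a finitely generated normal subgroup $\Gamma$ of $A$ without $U$-property, with $A/\Gamma\simeq\Z^2$.

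Audibert, Douba, Lee and Marquis \cite[Theorem 1.2]{ADLM} proved that an irreducible right angled Coxeter group of rank $N\geqslant3$ has, for each $n\geqslant N$, a finite index subgroup which embeds as a Zariski dense subgroup of $\SL(n,\Z)$. Let $A'\subset A$ be such a subgroup of $W$, and put $\Gamma'=\Gamma\cap A'$. By Lemma \ref{lem:index}, $\Gamma'$ does not have $U$-property. It contains $[A',A']$, so it is Zariski dense. Finally $W$ is acylindrically hyperbolic, being an irreducible graph product which is not virtually cyclic \cite{MO}. This property passes to finite index subgroups and to infinite normal subgroups \cite{Os}. This proves (1).

For (2), we use the version of the Rips construction due to Haglund and Wise \cite{HW}. It gives a torsion free hyperbolic group $H$, linear over $\Z$, with an epimorphism onto $\Z^2$ whose kernel is finitely generated. The fibre product $P$ is then finitely presented, by the 1-2-3 theorem of \cite{BBMS}. It does not have $U$-property, by Lemma \ref{lem:fibre} with $C_1=C_2=1$. Since $H$ has no non trivial nilpotent normal subgroup, the semisimplification over $\Q$ of a faithful integral representation of $H$ is still faithful, and it is integral. So $H\times H$ embeds in some $\SL(n,\Z)$ with reductive Zariski closure. The Zariski closure of its normal subgroup $P$ is reductive too. \qed

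\section{Groups for which well displacing still implies quasi isometric orbits}

The definition of $U$-property only allows us to multiply $\gamma$ once, by a bounded element. To prove $O$-property we may use any bounded product of copies of $\gamma^{\pm1}$ and of elements of word length $\lesssim L(\gamma)$. This section exploits that freedom.

\subsection{Acylindrically hyperbolic groups}

For these groups, a lower bound by the stable length is enough.

\begin{theorem}\label{thm:acyl}
Let $\Gamma$ be finitely generated and acylindrically hyperbolic. If a length $L$ satisfies $[\gamma]_\infty\lesssim L(\gamma)$, then $\Vert\gamma\Vert\lesssim L(\gamma)$. In particular $\Gamma$ has $O$-property.
\end{theorem}

We use acylindricity to return to the word metric in the manner of Sisto \cite{Si}. Powers of loxodromic elements of unbounded length are also used as connectors by Ding and Yang \cite{DY}, in growth estimates.

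\subsubsection{Paths in a quasi tree}

By a theorem of Balasubramanya \cite[Theorem 1.2]{Ba}, $\Gamma$ has a non elementary acylindrical action on a graph $Y$ quasi isometric to a tree. Fix a vertex $o$, and choose $\delta$ such that Gromov products in $Y$ satisfy
\begin{equation}\label{eq:hyp}
\langle x,z\rangle_p\geqslant\min(\langle x,y\rangle_p,\langle y,z\rangle_p)-\delta.
\end{equation}
A path in a quasi tree passes uniformly close to every point of a geodesic joining its ends \cite{Ma}. So there is $D_0$ with the following {\em bottleneck property}: for every path $x_0,\ldots,x_N$ in the Cayley graph of $\Gamma$ and every $p\in Y$, some $x_to$ is within $\langle x_0o,x_No\rangle_p+D_0$ of $p$.

\begin{lemma}\label{lem:chain}
Let $D\geqslant0$ and $E=D+2\delta+D_0$. Let $p_0,\ldots,p_M$ be points of $Y$ with
$$
\langle p_{i-1},p_{i+1}\rangle_{p_i}\leqslant D,\qquad d(p_i,p_{i+1})>2E.
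$$
For every path $x_0,\ldots,x_N$ in the Cayley graph with $x_0o=p_0$ and $x_No=p_M$, there are times $0=t_0\leqslant\cdots\leqslant t_M\leqslant N$ such that $d(x_{t_i}o,p_i)\leqslant E$.
\end{lemma}

\proof We first check by descending induction that $\langle p_{i-1},p_M\rangle_{p_i}\leqslant D+\delta$. This is clear for $i=M$. If it holds for $i+1$, then
$$
\langle p_{i+1},p_M\rangle_{p_i}=d(p_i,p_{i+1})-\langle p_i,p_M\rangle_{p_{i+1}}>D+\delta,
$$
and (\ref{eq:hyp}) gives it for $i$.

Suppose now that $t_{i-1}$ has been found, and put $z=x_{t_{i-1}}o$. Then $\langle p_{i-1},z\rangle_{p_i}\geqslant d(p_{i-1},p_i)-E>D+2\delta$. By (\ref{eq:hyp}), $\langle z,p_M\rangle_{p_i}\leqslant D+2\delta$. The bottleneck property, applied to the part of the path after time $t_{i-1}$, provides $t_i$. \qed

\subsubsection{Proof of Theorem \ref{thm:acyl}}

Take loxodromic elements $a_1,a_2,a_3$ with six distinct fixed points at infinity. Choose $D$ such that $D-\delta$ bounds all the products $\langle a_i^mo,a_i^{-m}o\rangle_o$, and all the products $\langle a_i^mo,a_j^{m'}o\rangle_o$ with $i\neq j$. Let $E$ be as in Lemma \ref{lem:chain}. By acylindricity there is $R_0\geqslant0$ such that, for any two points at distance at least $R_0$, only finitely many elements move both of them by at most $2E$. Let $f_i$ be a power of $a_i$ with $d(o,f_io)>2E+R_0$.

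Let $\gamma\in\Gamma$. Multiplying $\gamma$ by a fixed element if necessary, we may assume $d(o,\gamma o)>2E$. By (\ref{eq:hyp}), a point $z$ satisfies $\max_\pm\langle z,f_i^{\pm1}o\rangle_o>D$ for at most one $i$. So for some $f\in\{f_1,f_2,f_3\}$, the four products $\langle\gamma^{\pm1}o,f^{\pm1}o\rangle_o$ are at most $D$. Put
$$
R=\lfloor L(\gamma)\rfloor+1,\qquad g=f^R\gamma.
$$
By the hypothesis on $L$, we have $[g]_\infty<CR$ with $C$ independent of $\gamma$. Choose an even integer $m>0$ and a path $(x_t)$ from $1$ to $g^m$ of length at most $CRm$.

Consider the points $g^jf^io$, for $0\leqslant j<m$ and $0\leqslant i\leqslant R$, in lexicographic order, followed by $g^mo$. They satisfy the hypotheses of Lemma \ref{lem:chain}. Let $t_{j,i}$ and $t_{m,0}$ be the resulting times. For some even $j$ we have $t_{j+2,0}-t_{j,0}\leqslant2CR$. So there are $i,i'<R$ with
$$
t_{j,i+1}-t_{j,i}\leqslant2C,\qquad t_{j+1,i'+1}-t_{j+1,i'}\leqslant2C.
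$$
Write $x_{t_{j,i}}=g^jf^iy$ and $x_{t_{j+1,i'}}=g^{j+1}f^{i'}y'$. Each of $y,y'$ lies in a set
$$
B_s=\{b\in\Gamma:d(bo,o)\leqslant E,\ d(bso,fo)\leqslant E\},\qquad\Vert s\Vert\leqslant2C.
$$
These sets are finite. Indeed, if $b,b'\in B_s$, then $b'b^{-1}$ moves $bo$ and $bso$ by at most $2E$, and these two points are at distance at least $R_0$. Hence $\Vert y\Vert$ and $\Vert y'\Vert$ are bounded independently of $\gamma$. Finally
$$
\Vert y^{-1}f^{R-i}\gamma f^{i'}y'\Vert\leqslant t_{j+1,i'}-t_{j,i}\leqslant2CR,
$$
so $\Vert\gamma\Vert\lesssim R\lesssim L(\gamma)$. \qed

\subsection{Polycyclic normal subgroups}

\begin{theorem}\label{thm:poly}
Let $\Gamma$ be a finitely generated subgroup of $\GL(n,\C)$, and let $P$ be a virtually polycyclic normal subgroup. If $\Gamma/P$ has $O$-property, then so does $\Gamma$.
\end{theorem}

Call a normal subgroup $K\simeq\Z^d$ of a finitely generated group {\em moderate} if $\log(1+|v|)\lesssim\Vert v\Vert$ on $K$. The main step is

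\begin{proposition}\label{prop:abelian}
Let $K$ be a moderate normal subgroup of a finitely generated group $\Gamma$, such that $K\otimes\Q$ is an irreducible representation of $\Gamma$. Then $\Vert v\Vert\lesssim L(v)$ on $K$, for every well displacing length $L$ on $\Gamma$.
\end{proposition}

Until the end of its proof we keep these hypotheses, and the notation $\Lambda$, $V$, $V_e$ of Lemma \ref{lem:horner}.

\subsubsection{An arithmetic invariant of orbits}

\begin{lemma}\label{lem:norm}
We have $\log(1+|v|)\lesssim L(v)$ on $K$.
\end{lemma}

\proof Let $\mathcal O={\rm End}_\Lambda(K)$. By Schur's lemma $D=\mathcal O\otimes\Q$ is a division algebra, of dimension $r$ say. For $v\neq0$ in $K$, let $\iota(v)$ be the index of $\mathcal Ov$ in $K\cap Dv$, and put $\iota(0)=0$. This function is $\Lambda$-invariant. The covolume of $\mathcal Ov$ in its span is $O(|v|^r)$, and that of $K\cap Dv$ is at least $1$. So $\iota(v)=O(|v|^r)$. Evaluating $\iota$ on a shortest conjugate of $v$, we get
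\begin{equation}\label{eq:iota}
\log(1+\iota(v))\lesssim\ell(v)\lesssim L(v).
\end{equation}

Fix a $D$-line $W$ in $K\otimes\Q$. On $K\cap W$ we have $\iota=|Q|$, where $Q(v)$ is the determinant of the map $a\mapsto av$ in bases of $\mathcal O$ and $K\cap W$. The polynomial $Q$ is homogeneous of degree $r$ and has no zero in $W\setminus\{0\}$. Let $\widetilde Q$ be the associated symmetric multilinear form.

For fixed $w_1,\ldots,w_{r-1}\in K\cap W$, the iterated finite difference of $Q$ at $v$ along these vectors is $r!\,\widetilde Q(v,w_1,\ldots,w_{r-1})$ plus a constant. By (\ref{eq:iota}) it is bounded by $e^{O(1+L(v))}$. The rational linear forms $\widetilde Q(\cdot,w_1,\ldots,w_{r-1})$ have no common zero $v\neq0$ in $K\cap W$, as one sees by taking all $w_i$ equal to $v$. So finitely many of them span the dual of $W$. This proves the lemma on $K\cap W$.

By the double centralizer theorem, $\Lambda$ spans ${\rm End}_D(K\otimes\Q)$ over $\Q$. So there are integral combinations $a_1,\ldots,a_m$ of elements of $\Lambda$ which map $K$ into $W$ and have no common kernel. We have $L(a_iv)\lesssim L(v)$ and $|v|\lesssim\max|a_iv|$. The general case follows. \qed

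\subsubsection{Directions on which the action is bounded}

The representation $V$ is semisimple. Let $V_b$ be the sum of its isotypic components on which $\Lambda$ is bounded. The other components lie in $V_e$, by Lemma \ref{lem:horner}. To handle $V_b$ we need the following result of He and de Saxc\'e, which extends theorems of Bourgain and Gamburd and of Benoist and de Saxc\'e \cite{BdS}.

\begin{theorem}[\cite{HdS}, Theorem 1.4]\label{thm:gap}
Let $M$ be a compact connected semisimple Lie group. Let $\mu$ be a finitely supported symmetric probability measure on $M$ whose support generates a dense subgroup. Suppose that, in some basis of the Lie algebra, ${\rm Ad}(g)$ has algebraic entries for every $g$ in the support. Then convolution by $\mu$ has norm less than $1$ on the functions of mean zero in $L^2(M)$.
\end{theorem}

Applying this to indicator functions of balls, one sees that words of length $\lesssim\log(1/\varepsilon)$ are $\varepsilon$-dense in $M$.

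\begin{lemma}\label{lem:approx}
Suppose that $\Lambda$ is not virtually abelian. There is an integer $q$ with the following property. For every $\lambda\in\Lambda$ and $\varepsilon\in(0,1)$, there is a sum $a=\sum_{j=1}^q\pm\lambda_j$, with $\lambda_j\in\Lambda$ of word length $\lesssim\log(1/\varepsilon)$, such that $\lambda-a$ has norm at most $\varepsilon$ on $V_b$.
\end{lemma}

\proof We may assume $V_b\neq0$. Let $M$ be the closure of the image of $\Lambda$ in $\GL(V_b)$. It is compact. Put $M'=[M^0,M^0]$, and let $\Lambda_0$ be the preimage of $M^0$ in $\Lambda$. The group $[\Lambda_0,\Lambda_0]$ is non trivial and normal in $\Lambda$. By irreducibility it fixes no non zero vector of $K\otimes\Q$, hence none of $V$. Therefore $M'$ fixes no non zero vector of $V_b$.

Being a sum of isotypic components, $V_b$ is defined over the real algebraic numbers. So is $M$, which by compactness is the real Zariski closure of the image of $\Lambda$. Thus Theorem \ref{thm:gap} applies to the image of $\Lambda_0$ in the adjoint group of $M^0$. Every element of $M'$ is a commutator \cite{Go}, and the commutator map of $M^0$ factors through a smooth map on pairs of elements of the adjoint group. Hence every element of $M'$ is within $\varepsilon$ of the image of an element of $\Lambda$ of length $\lesssim\log(1/\varepsilon)$.

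Let $\mathcal A$ be the real algebra spanned by $\Lambda$ in ${\rm End}(V_b)$. It contains $M$ and the Lie algebra $\mathfrak m'$ of $M'$. The products $\mu X$, for $\mu\in\Lambda$ and $X\in\mathfrak m'$, span a left ideal of $\mathcal A$. This ideal contains $\sum X_i^2$, where $(X_i)$ is a basis of $\mathfrak m'$. The $X_i$ are skew symmetric for an invariant scalar product and have no common kernel, so $\sum X_i^2$ is invertible. The ideal is therefore $\mathcal A$.

It follows that, for suitable $\mu_1,\ldots,\mu_p\in\Lambda$, the map
$$
(M')^p\to\mathcal A,\qquad(m_1,\ldots,m_p)\mapsto\sum_j\mu_j(m_j-1),
$$
is a submersion at the identity. Its image contains a neighbourhood of $0$. Since $M$ is bounded, there is an integer $N$ such that every element of $M$ has the form $N\sum_j\mu_j(m_j-1)$. It remains to approximate each $m_j$ to within a small fixed multiple of $\varepsilon$. \qed

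\subsubsection{Proof of Proposition \ref{prop:abelian}}

Let $v\neq0$ in $K$, and put $R=1+L(v)$. Since $L$ is well displacing, $v=\lambda s$ with $\lambda\in\Lambda$, $s\in K$ and $\Vert s\Vert=O(R)$. Both $|s|$ and $|v|$ are at most $e^{O(R)}$, by moderation and Lemma \ref{lem:norm}.

Suppose first that $\Lambda$ is not virtually abelian. Apply Lemma \ref{lem:approx} with $\varepsilon=1/(2|s|)$. The element $as$ of $K$ has word length $O(R)$, hence norm at most $e^{O(R)}$. The component of $v-as$ in $V_b$ is bounded. So Lemma \ref{lem:horner} gives $\Vert v-as\Vert=O(R)$, and thus $\Vert v\Vert=O(R)$.

Suppose now that $\Lambda$ has an abelian normal subgroup $\Lambda_0$ of finite index. Replacing $s$ by its image under one of finitely many coset representatives, we may assume $\lambda\in\Lambda_0$. By Clifford's theorem, the $\Q$-algebra spanned by $\Lambda_0$ is a product of number fields. Let $B$ be its quotient by the annihilator of $s$. There are finitely many possibilities for $B$.

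The image $b$ of $\lambda$ in $B$ is the unique solution of the linear equation $bs=v$. By Cramer's rule its coordinates, and hence all its complex conjugates, are at most $e^{O(R)}$. The image of $\Lambda_0$ in $B$ consists of algebraic units. On this group Dirichlet's logarithmic map has finite kernel, and its image is a discrete subgroup of the hyperplane where the coordinates sum to zero. So $b$ has word length $O(R)$ in this group. Therefore $v=\lambda's$ for some $\lambda'\in\Lambda_0$ of length $O(R)$, and again $\Vert v\Vert=O(R)$. \qed

\subsubsection{Proof of Theorem \ref{thm:poly}}

We first note that $O$-property passes from $\Gamma'/K$ to $\Gamma'$ whenever $K$ is moderate in a finitely generated group $\Gamma'$. Indeed, let $K_1$ be the intersection of $K$ with an irreducible subspace of $K\otimes\Q$. Then $K/K_1$ is moderate in $\Gamma'/K_1$, since each of its elements has a lift in $K$ of the same word length. By induction on the rank, $\Gamma'/K_1$ has $O$-property. Proposition \ref{prop:abelian} and Lemma \ref{lem:quotient} then apply to $K_1$.

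Let $\bG$ and $\mathbf P$ be the Zariski closures of $\Gamma$ and $P$. Let $\bU_0\supset\bU_1\supset\cdots\supset\bU_c=1$ be the lower central series of the unipotent radical of $\mathbf P$. These groups are normal in $\bG$. Put $P_j=P\cap\bU_j$.

The identity component of $\mathbf P/\bU_0$ is a normal torus of $\bG/\bU_0$, so the identity component of $\bG/\bU_0$ centralizes it. Its intersection with $P/P_0$ has finite index in $P/P_0$, is normal in $\Gamma/P_0$, and has a centralizer of finite index there. Two applications of Lemma \ref{lem:quotient} show that $\Gamma/P_0$ has $O$-property.

It remains to see that $K=P_j/P_{j+1}$ is moderate in $\Gamma/P_{j+1}$. It is a finitely generated subgroup of the vector group $\bU_j/\bU_{j+1}$, hence free abelian. A faithful representation of $\bG/\bU_{j+1}$ gives a representation $\tau$ of $\Gamma/P_{j+1}$ over a finitely generated field $E$, which is faithful and unipotent on $K$. The map $v\mapsto\log\tau(v)$ is then additive and injective on $K$.

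Vectors over $E$ which are independent over $\Q$ become independent over $\C$ when all embeddings of $E$ in $\C$ are used together. This is because their space of complex relations is invariant under ${\rm Aut}(\C)$, hence defined over $\Q$. Finitely many embeddings $\sigma$ already suffice. Thus $|v|\lesssim\max_\sigma|\log\tau(v)^\sigma|$. The logarithm is polynomial on unipotent matrices, so the right side is at most $e^{O(1+\Vert v\Vert)}$. \qed

\subsection{Lattices in arbitrary Lie groups}

\begin{theorem}\label{thm:lattices}
Every lattice in a connected Lie group has $O$-property. The same holds for every virtually polycyclic group, and for $\bG(\Z)$ where $\bG$ is any linear algebraic group over $\Q$.
\end{theorem}

\proof Consider first a lattice in a connected semisimple group with trivial centre and no compact factor. It is virtually a product of irreducible lattices. Those of higher rank are Zariski dense, and quasi isometrically embedded by \cite{LMR}, so they have $U$-property. Those of rank one act properly and non elementarily on a hyperbolic space, so they are acylindrically hyperbolic \cite{Os} and Theorem \ref{thm:acyl} applies. By Lemmas \ref{lem:quotient} and \ref{lem:index}, the lattice has $O$-property.

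Now let $\Gamma$ be a lattice in a connected Lie group $G$, and let $A$ be the largest connected amenable normal subgroup of $G$. The image of $\Gamma$ in the semisimple group $G/A$ is a lattice; see \cite[Lemma 2.1]{GS}. So is its image in the adjoint group of $G/A$ \cite[Chapter V]{Ra}. Let $P$ be the kernel of the map from $\Gamma$ to this adjoint group. Discrete subgroups of $A$ are virtually polycyclic \cite{Mi}, and the centre of $G/A$ is finitely generated. Hence $P$ is virtually polycyclic, and $\Gamma$ is finitely generated.

By the first case $\Gamma/P$ has $O$-property. The group ${\rm Ad}(\Gamma)$ is linear, and is the quotient of $\Gamma$ by a central subgroup contained in $P$. It has $O$-property by Theorem \ref{thm:poly}. Lemma \ref{lem:quotient} then gives $O$-property for $\Gamma$.

Finally, virtually polycyclic groups and the groups $\bG(\Z)$ have finite index subgroups which are lattices in connected Lie groups \cite{Ra,BHC}, so Lemma \ref{lem:index} applies to them. \qed

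\end{document}
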